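\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\PP{\mathbb{P}} \def\EE{\mathbb{E}} \def\RR{\mathbb{R}}
\def\bA{\mathbf{A}} \def\bB{\mathbf{B}} \def\bG{\mathbf{G}}
\def\bH{\mathbf{H}} \def\bK{\mathbf{K}} \def\bT{\mathbf{T}}
\def\bW{\mathbf{W}} \def\bY{\mathbf{Y}} \def\bZ{\mathbf{Z}}
\def\bb{\mathbf{b}} \def\be{\mathbf{e}} \def\bi{\mathbf{i}}
\def\bu{\mathbf{u}} \def\bv{\mathbf{v}} \def\bw{\mathbf{w}}
\def\bx{\mathbf{x}} \def\by{\mathbf{y}} \def\bz{\mathbf{z}}
\def\bSigma{\boldsymbol{\Sigma}} \def\bOmega{\boldsymbol{\Omega}}
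\def\cF{\mathcal{F}} \def\cG{\mathcal{G}} \def\cN{\mathcal{N}}
\def\cP{\mathcal{P}} \def\cQ{\mathcal{Q}} \def\cT{\mathcal{T}}
\def\Id{\operatorname{Id}} \def\div{\operatorname{div}}
\def\Tr{\operatorname{Tr}} \def\val{\operatorname{val}}
\def\Tree{\operatorname{Tree}}
\def\Fro{\mathrm{F}} \def\op{\mathrm{op}} \def\sym{\mathrm{sym}}
\def\ind{\mathbf{1}}

\title[A short proof of universality for non-separable AMP]
{A Short Proof of Universality for Non-Separable Approximate Message Passing Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
State evolution describes the iterates of Approximate Message Passing (AMP) by
a Gaussian process. Lovig, Wang, and Fan showed that this description extends
to non-separable non-linearities and non-Gaussian matrices, provided that the
non-linearities are represented or approximated by tensors with a Bounded
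Composition Property (BCP). Their proof treats Gaussian matrices by a
quantitative conditioning argument and then compares moments.

We prove their theorems directly, from one cumulant expansion. With empirical
coefficients, the Onsager correction is an exact inclusion-exclusion formula
that deletes the backtracking pairs from this expansion. The remaining terms of
leading order sum exactly to the state evolution prediction, in every
dimension. The proof needs no conditioning, stability analysis, or random
perturbation of the algorithm. For polynomial AMP, it also removes the
non-degeneracy assumption and gives the rate $n^{-1/2}$ in every $L^k$ norm.
\end{abstract}

\maketitle

\section{Introduction}

Approximate Message Passing (AMP) algorithms \cite{DMM} are first-order methods
whose behavior on large random matrices can be predicted precisely. For a
symmetric matrix $\bW\in\RR^{n\times n}$, they take the form
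\begin{equation}\label{eq:AMP}
\bz_t=\bW\bu_t-\sum_{s=1}^{t-1}b_{ts}\bu_s,\qquad
\bu_{t+1}=f_t(\bz_1,\ldots,\bz_t).
\end{equation}
The prediction, called \emph{state evolution}, is that for the right
\emph{Onsager coefficients} $b_{ts}$, the matrix $(\bz_1,\ldots,\bz_T)$ behaves
as if its rows were i.i.d.\ Gaussian. For Gaussian $\bW$, this was proved by
conditioning in \cite{Bolthausen,BM,JM} when $f_t$ acts coordinatewise (the
\emph{separable} case), and in \cite{BMN,GB} for non-separable functions. A
non-asymptotic coupling is given in \cite{Reeves}. In the separable case, the
prediction is also known to be universal over broad classes of non-Gaussian
matrices \cite{BLM,CL,DLS,WZF}.

For non-separable functions, universality can fail. Lovig, Wang, and Fan
\cite{LWF} gave a counterexample and found a sufficient condition, the
\emph{Bounded Composition Property} (BCP), which covers local, anisotropic, and
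spectral denoisers. To our knowledge, theirs is the only previous proof that
this condition suffices. It has four parts: a quantitative conditioning
argument for Gaussian matrices; a proof that BCP polynomials are stable under
the errors of that argument; a comparison of Gaussian and non-Gaussian matrices,
by M\"obius inversion and a fourth-moment calculation; and a polynomial
approximation, with noise added to keep the covariances invertible.

In this work, we compute the non-Gaussian expectation directly, so that the
Gaussian case needs no separate treatment. The mechanism is already visible for
a linear function.

\begin{example}[Exact cancellation]\label{ex:linear}
Let $f_1(\bz)=\bA\bz$, for which
$\bz_2=\bW\bA\bW\bu_1-n^{-1}(\Tr\bA)\bu_1$. For a GOE matrix,
\[
\EE\,\bW[i,j]\bW[k,l]=n^{-1}\ind\{j=k,\ i=l\}+n^{-1}\ind\{i=k,\ j=l\},
\]
so $\EE\,\bW\bA\bW=n^{-1}(\Tr\bA)\Id+n^{-1}\bA^\top$. In the first term, the
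second copy of $\bW$ is folded back onto the first. The Onsager correction
removes exactly this term, whatever the matrix $\bA$.
\end{example}

\subsection{Main results}

We give self-contained proofs of the three universality theorems of
\cite{LWF}.
\begin{enumerate}
\item For polynomial AMP, Theorem \ref{thm:poly} contains
\cite[Theorem 2.9]{LWF}. It allows singular state evolution covariances and
gives an error of order $n^{-1/2}$. The proof rests on two exact identities:
Example \ref{ex:linear} extends to an inclusion-exclusion formula over all
folds (Lemma \ref{lem:fold}), and the leading terms without folds sum to the
state evolution (Lemma \ref{lem:principal}).
\item For Lipschitz AMP, Theorem \ref{thm:lip} contains
\cite[Theorem 2.12]{LWF}. Because (1) allows singular covariances, the
approximating algorithm needs no added noise.
\item For rectangular matrices, Theorem \ref{thm:rect} contains
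\cite[Theorem 3.3]{LWF}. As there, it follows from the embedding of \cite{JM}.
\end{enumerate}
The outside results that we use are the moment-cumulant formula and, in the
Lipschitz case, Gaussian integration by parts and the boundedness of
$\|\bW\|_\op$. They are stated in Appendix \ref{app:aux}. We do not revisit the
examples of \cite{LWF}, nor their strong coupling theorem for Gaussian
matrices, which our argument bypasses.

Several of our ideas have earlier sources. The view of the Onsager correction
as removing backtracking terms from a sum over trees goes back to \cite{BLM},
and is developed in \cite{JP,GJKP}. Kogan \cite{Kogan} identifies state
evolution with level-by-level pairings of trees, and Lemma
\ref{lem:principal} is a tensor version of that identification. These works
concern separable functions, where each vertex of a tree carries one index and
backtracking is excluded by requiring indices to differ. We instead exclude
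certain blocks of a cumulant expansion. All sums over indices then remain
unrestricted, which is the form that the BCP controls. The Cauchy--Schwarz step
and component count in Lemma \ref{lem:bound} are adapted from the proof of
\cite[Lemma 4.5]{LWF}. Lemma \ref{lem:conc} follows the usual treatment of
centered moments of Wigner traces \cite[Section 2.1]{AGZ}, and the scheme of
polynomial approximation is that of \cite{DLS,WZF,LWF}.

The theorems are stated in Sections \ref{sec:sym} and \ref{sec:rect}. Section
\ref{sec:ideas} states the steps of the proof, and the appendices prove them.

\subsection{Notation and conventions}

We write $[n]=\{1,\ldots,n\}$ and $\bz_{1:t}=(\bz_1,\ldots,\bz_t)$, and let
$\be_j$ be the $j$th standard basis vector. A tensor $\bT$ of order $k$ has
entries $\bT[i_1,\ldots,i_k]$, and we call its $k$ positions \emph{slots}. A
vector written in a slot is contracted with that slot. Tensors of order $0$ are
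scalars. For $f:\RR^{n\times t}\to\RR^n$, we set
$\div_s f=\sum_i\partial f[i]/\partial\bz_s[i]$, and abbreviate $f(\bz_{1:t})$
to $f(\bz)$. When $t=0$, such a function is a constant vector.

Functions and tensors may depend on $n$, while the number of iterations $T$ is
fixed. For a random variable $X$, we write $X=O_*(a_n)$ if
$(\EE|X|^k)^{1/k}=O(a_n)$ for every fixed $k\geq1$. By H\"older's inequality,
$O_*(a_n)O_*(a_n')=O_*(a_na_n')$.

\section{Universality of symmetric AMP}\label{sec:sym}

Consider the algorithm \eqref{eq:AMP} with deterministic functions
$f_t:\RR^{n\times t}\to\RR^n$ and initialization $\bu_1=f_0$. The definitions in
this section are from \cite{LWF}.

\begin{definition}[State evolution]\label{def:SE}
Recursively in $t$, let $\bZ_{1:t}\in\RR^{n\times t}$ have i.i.d.\ rows with law
$\cN(0,\bSigma_t)$, where
\[
\bSigma_t[r,s]=\frac1n\,\EE\big[f_{r-1}(\bZ)^\top f_{s-1}(\bZ)\big]
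\qquad(r,s\leq t).
\]
The Onsager coefficients are $b_{ts}=n^{-1}\EE[\div_s f_{t-1}(\bZ)]$ for $s<t$.
\end{definition}

\begin{assumption}\label{ass:W}
The matrix $\bW$ is symmetric, and its entries $\{\bW[i,j]\}_{i\leq j}$ are
independent and centered. They satisfy $\EE\bW[i,j]^2=1/n$ for $i\neq j$, and
$\EE|\bW[i,j]|^k\leq C_kn^{-k/2}$ for all $i,j$ and $k\geq2$, with constants
$C_k$ not depending on $n$.
\end{assumption}

\subsection{Polynomial AMP}

\begin{definition}[BCP]\label{def:BCP}
Let $\cT$ be a set of deterministic tensors over $\RR^n$ of bounded order. A
{\bf network} is an expression
\[
\sum_{i_1,\ldots,i_\ell=1}^n\ \prod_{a=1}^m\bT_a[\,\cdots],
\qquad\bT_1,\ldots,\bT_m\in\cT,
\]
in which each slot is filled by one of $i_1,\ldots,i_\ell$ and each index is
used. It is {\bf even} if each index fills an even number of slots. It is
{\bf connected} if its factors cannot be divided into two non-empty groups with
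no index in common. The set $\cT$ has the {\bf BCP} if, for each fixed pattern
of indices, the even connected networks with that pattern are $O(n)$ uniformly
in the choice of tensors.
\end{definition}

This is the algebraic form of the BCP, \cite[Definition A.1]{LWF}. Our
summation indices are the identity vertices in its graphical form.

\begin{definition}\label{def:poly}
A {\bf vector $\cT$-polynomial} is a sum of boundedly many monomials
$\bT[\bz_{s_1},\ldots,\bz_{s_d},\,\cdot\,]$ with $d\geq0$ and $\bT\in\cT$. The
last slot is the \emph{output}, and the others are \emph{inputs}. A {\bf scalar
$\cT$-polynomial} is a sum of boundedly many monomials
$\bT[\bz_{s_1},\ldots,\bz_{s_d}]$. A set of functions is
{\bf BCP-representable} if its members are vector $\cT$-polynomials for one set
$\cT$ having the BCP.
\end{definition}

After padding with zero tensors, we may assume that the number of monomials and
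their tuples $(s_1,\ldots,s_d)$ do not depend on $n$.

\begin{theorem}\label{thm:poly}
Let $\bW$ satisfy Assumption \ref{ass:W}, and let $\cT$ have the BCP. Let
$f_0,\ldots,f_{T-1}$ be vector $\cT$-polynomials and $\Phi$ a scalar
$\cT$-polynomial. Then $\bSigma_T$ and $\{b_{ts}\}_{s<t\leq T}$ are bounded in
$n$, and
\begin{equation}\label{eq:rate}
\frac1n\Phi(\bz_{1:T})=\frac1n\EE\Phi(\bZ_{1:T})+O_*(n^{-1/2}).
\end{equation}
In particular, if $\{f_0,\ldots,f_{T-1},\phi_1,\phi_2\}$ is BCP-representable
and $\phi=n^{-1}\phi_1^\top\phi_2$, then
\begin{equation}\label{eq:SE}
\lim_{n\to\infty}\big(\phi(\bz_{1:T})-\EE\phi(\bZ_{1:T})\big)=0
\quad\text{almost surely.}
\end{equation}
\end{theorem}

\subsection{Lipschitz AMP}

In the next definition, a subscript $t$ marks a set of functions from
$\RR^{n\times t}$ to $\RR^n$. Limits refer to sequences of choices indexed by
$n$.

\begin{definition}\label{def:approx}
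A set $\cF=\bigsqcup_{t=0}^T\cF_t$ is {\bf BCP-approximable} if, for all
$C_0,\epsilon>0$, there are a BCP-representable set
$\cP=\bigsqcup_{t=0}^T\cP_t$ and sets of polynomials $\cQ_1,\ldots,\cQ_T$ as
follows. The set $\cP\cup\{q_1,q_2\}$ is BCP-representable for all
$q_1,q_2\in\cQ_t$ of bounded degree.\footnote{This is a requirement on $\cQ_t$,
as it is used in \cite[Appendix D]{LWF} and verified in the examples there. The
definition in \cite{LWF} also asks that $p$ use only the columns used by $f$,
which we do not need.} Moreover, for each $f\in\cF_t$ and covariance
$\bSigma\in\RR^{t\times t}$ with $\|\bSigma\|_\op<C_0$, there is an
\emph{approximant} $p\in\cP_t$ with two properties, in which $\bZ$ has i.i.d.\
$\cN(0,\bSigma)$ rows:
\begin{enumerate}
\item $n^{-1}\EE\|f(\bZ)-p(\bZ)\|_2^2<\epsilon$.
\item If $t\geq1$ and a random $\bz\in\RR^{n\times t}$ satisfies
\[
n^{-1}q_1(\bz)^\top q_2(\bz)-n^{-1}\EE[q_1(\bZ)^\top q_2(\bZ)]\to0
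\quad\text{a.s.}
\]
for all $q_1,q_2\in\cQ_t$ of bounded degree, then
$\limsup_n n^{-1}\|f(\bz)-p(\bz)\|_2^2<\epsilon$ a.s.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:lip}
Let $\bW$ satisfy Assumption \ref{ass:W}. Let
$\cF=\{f_0,\ldots,f_{T-1},\phi_1,\phi_2\}$ be BCP-approximable, where
$\phi_1,\phi_2:\RR^{n\times T}\to\RR^n$, and suppose for a constant $L$ that
\begin{equation}\label{eq:lip}
\|f(0)\|_2\leq L\sqrt n,\qquad\|f(\bx)-f(\by)\|_2\leq L\|\bx-\by\|_\Fro
\qquad\text{for all }f\in\cF\text{ and }\bx,\by.
\end{equation}
Suppose that each $f_t$ depends only on the columns in a set $S_t\subseteq[t]$
for which the submatrix $\bSigma_t[S_t,S_t]$ is invertible. Then \eqref{eq:SE}
holds for $\phi=n^{-1}\phi_1^\top\phi_2$.
\end{theorem}

Invertibility serves only to make $f_t$ almost surely differentiable at $\bZ$,
so that $b_{ts}$ is defined. We do not need the uniform lower bound on
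$\lambda_{\min}(\bSigma_t[S_t,S_t])$ assumed in \cite{LWF}.

\section{Universality of asymmetric AMP}\label{sec:rect}

For $\bW\in\RR^{m\times n}$ and functions $f_t:\RR^{m\times t}\to\RR^m$ and
$g_t:\RR^{n\times t}\to\RR^n$, consider
\begin{equation}\label{eq:rect}
\bz_t=\bW g_{t-1}(\by)-\sum_{s<t}b_{ts}f_s(\bz),\qquad
\by_t=\bW^\top f_t(\bz)-\sum_{s\leq t}a_{ts}g_{s-1}(\by).
\end{equation}
Its state evolution consists of $\bZ_{1:t}\in\RR^{m\times t}$ and
$\bY_{1:t}\in\RR^{n\times t}$, with i.i.d.\ rows of laws $\cN(0,\bOmega_t)$ and
$\cN(0,\bSigma_t)$ respectively, where
\begin{align*}
\bOmega_t[r,s]&=m^{-1}\EE[g_{r-1}(\bY)^\top g_{s-1}(\bY)],
&b_{ts}&=m^{-1}\EE[\div_s g_{t-1}(\bY)],\\
\bSigma_t[r,s]&=m^{-1}\EE[f_r(\bZ)^\top f_s(\bZ)],
&a_{ts}&=m^{-1}\EE[\div_s f_t(\bZ)].
\end{align*}

\begin{theorem}\label{thm:rect}
Let $m\asymp n$. Let $\bW$ have independent centered entries of variance $1/m$,
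with $\EE|\bW[i,j]|^k\leq C_km^{-k/2}$ for all $k\geq3$. Given
$\phi_1,\phi_2:\RR^{m\times T}\to\RR^m$ and
$\psi_1,\psi_2:\RR^{n\times T}\to\RR^n$, set
$\cF=\{f_1,\ldots,f_T,\phi_1,\phi_2\}$ and
$\cG=\{g_0,\ldots,g_{T-1},\psi_1,\psi_2\}$. Assume one of the following.
\begin{enumerate}[(a)]
\item Each of $\cF,\cG$ is BCP-representable.
\item Each of $\cF,\cG$ is BCP-approximable and satisfies \eqref{eq:lip}. Each
$f_t$ (resp.\ $g_t$) depends only on a set of columns whose principal submatrix
in $\bOmega_t$ (resp.\ $\bSigma_t$) is invertible.
\end{enumerate}
Then for $\phi=m^{-1}\phi_1^\top\phi_2$ and $\psi=m^{-1}\psi_1^\top\psi_2$,
almost surely
\[
\phi(\bz_{1:T})-\EE\phi(\bZ_{1:T})\to0,\qquad
\psi(\by_{1:T})-\EE\psi(\bY_{1:T})\to0.
\]
\end{theorem}

\section{Proof ideas}\label{sec:ideas}

The main task is Theorem \ref{thm:poly}. Contracting tensors preserves the BCP
(Lemma \ref{lem:contract}), so we add to $\cT$ the boundedly many contractions
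that arise below. In particular, $f_r^\top f_s$, $\div_s f_t$, and
$\phi_1^\top\phi_2$ are scalar $\cT$-polynomials.

\subsection{Cumulant expansion of tensor trees}

A \emph{forest} $F$ will mean a fixed finite collection of rooted trees in which
each vertex $v$ carries a tensor $\bT_v\in\cT$, with one slot for each edge at
$v$. Thus each edge has two slots: an \emph{upper} slot at the parent and a
\emph{lower} slot at the child. An edge stands for a copy of $\bW$. Taking
expectations glues edges together, in the following sense.

\begin{definition}[Gluings]\label{def:gluing}
A {\bf block} is a set of $k\geq2$ edges, together with a division of their
$2k$ slots into two unordered classes, called {\bf ends}, each containing one
slot of every edge. A block with $k=2$ is also marked as either a {\bf Wick
pair} or {\bf residual}. All larger blocks are residual. A {\bf gluing} $\pi$ is
a set of edge-disjoint blocks. It is {\bf complete} if it covers every edge.
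\end{definition}

Each block $B$ has a symmetric weight matrix $\bK_B\in\RR^{n\times n}$. For a
Wick pair, all entries of $\bK_B$ equal $1/n$. For a residual block with $k$
edges, let $\kappa_k$ denote the $k$th cumulant and set
\begin{equation}\label{eq:K}
\bK_B[i,j]=2^{-(k-1)\ind\{i=j\}}\,\kappa_k(\bW[i,j])-n^{-1}\ind\{k=2\}.
\end{equation}
If $k=2$, this matrix is diagonal with entries $O(1/n)$. If $k\geq3$, its
entries are $O(n^{-3/2})$. Therefore
\begin{equation}\label{eq:small}
\|\bK_B\|_\Fro=O(n^{-1/2})\quad\text{for every residual block }B.
\end{equation}
The {\bf value} of a gluing is
\begin{equation}\label{eq:val}
\val(F,\pi)=\sum_{\bi}\ \prod_v\bT_v[\bi_v]\ \prod_{B\in\pi}\bK_B[\bi_B]
\prod_{e\text{ not covered by }\pi}\bW[\bi_e].
\end{equation}
Here $\bi$ assigns an index in $[n]$ to each slot, subject only to the rule that
slots in the same end receive the same index. The tuples $\bi_v$, $\bi_B$, and
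$\bi_e$ list the indices on the slots of $v$, the two ends of $B$, and the two
slots of $e$.

\begin{lemma}\label{lem:expand}
For any gluing $\mu$, we have $\EE\val(F,\mu)=\sum_\pi\val(F,\pi)$, where the
sum is over complete gluings $\pi\supseteq\mu$.
\end{lemma}

The size of each term is governed by one graph. Given a complete gluing, declare
two vertices of $F$ equivalent if they have slots in a common end, and call the
classes of the generated equivalence relation {\bf cells}. Every end lies in one
cell. The {\bf quotient} $Q$ is the multigraph whose vertices are the cells and
whose edges are the blocks, each block joining the cells of its two ends.
Sending vertices to their cells and edges to their blocks maps $F$ onto $Q$ and
preserves incidence. So $Q$ is connected if $F$ is a single tree.

\begin{lemma}\label{lem:bound}
Let $\pi$ be a complete gluing with connected quotient $Q$. Then
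$\val(F,\pi)=O(n)$. Moreover, $\val(F,\pi)=O(\sqrt n)$ unless $Q$ is a tree and
every block is a Wick pair.
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $X=\val(\tau,\mu)$ for a tree $\tau$ and any gluing $\mu$. Then $\EE X=O(n)$
and $X-\EE X=O_*(\sqrt n)$.
\end{lemma}

These three lemmas do not involve AMP. They are proved in Appendix
\ref{app:moment}.

\subsection{State evolution from the Onsager correction}

For a scalar or vector $\cT$-polynomial $g$, we define a finite list $\Tree(g)$
recursively. Choose a monomial of $g$ and place its tensor at the root. For each
input slot, holding $\bz_s$ say, choose a tree in $\Tree(f_{s-1})$ and join the
output slot of its root to this input slot by an edge. Different choices count
as different trees. The recursion stops because $f_{s-1}$ involves only
$\bz_{1:(s-1)}$. If $g$ is vector-valued, the output slot of the root stays
unattached, and \eqref{eq:val} is read as a vector indexed by that slot.

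\begin{definition}
A {\bf fold} is a Wick pair formed by the edge from a vertex $v$ to its parent
and an edge from $v$ to a child, such that the two slots at $v$ form one end. A
gluing of a tree is {\bf principal} if it is complete, its quotient is a tree,
and all its blocks are Wick pairs other than folds.
\end{definition}

The cancellation in Example \ref{ex:linear} remains exact for the algorithm with
empirical Onsager coefficients,
\begin{equation}\label{eq:emp}
\bx_t=\bW f_{t-1}(\bx)-\sum_{s<t}\hat b_{ts}f_{s-1}(\bx),\qquad
\hat b_{ts}=\frac1n\div_s f_{t-1}(\bx).
\end{equation}

\begin{lemma}\label{lem:fold}
For every scalar $\cT$-polynomial $\Phi$,
\[
\Phi(\bx_{1:T})=\sum_{\tau\in\Tree(\Phi)}\ \sum_\mu(-1)^{|\mu|}\val(\tau,\mu),
\]
where $\mu$ ranges over all sets of edge-disjoint folds of $\tau$, including the
empty set.
\end{lemma}

\begin{lemma}\label{lem:principal}
For every scalar $\cT$-polynomial $\Phi$,
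\[
\sum_{\tau\in\Tree(\Phi)}\ \sum_{\pi\text{ principal}}\val(\tau,\pi)
=\EE\Phi(\bZ_{1:T}).
\]
\end{lemma}

When we take expectations in Lemma \ref{lem:fold}, the signs cancel every
complete gluing that contains a fold. By Lemma \ref{lem:bound}, only the
principal gluings then contribute at order $n$, and Lemma \ref{lem:principal}
evaluates their sum. This proves \eqref{eq:rate} for $\bx$. The choice
$\Phi=\div_s f_{t-1}$ shows that $\hat b_{ts}$ is close to $b_{ts}$, which lets
us pass from $\bx$ to $\bz$. The details are in Appendix \ref{app:SE}. Theorems
\ref{thm:lip} and \ref{thm:rect} are deduced in Appendices \ref{app:approx} and
\ref{app:rect}.

\appendix

\section{An elementary property of the BCP}

\begin{lemma}\label{lem:contract}
The BCP is preserved by adding to $\cT$ a tensor obtained by permuting the slots
of a member, by contracting two slots of a member, or by contracting one slot
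each of two members.
\end{lemma}

\begin{proof}
In an even connected network, replace each occurrence of the new tensor by its
definition. Each new summation index fills two slots. If an occurrence is
replaced by two factors, that index links them. The result is an even connected
network over $\cT$ with the same value.
\end{proof}

The inner product of two vector monomials contracts their output slots. The
divergence of a vector monomial is also a sum of contractions, since the product
rule gives
\begin{equation}\label{eq:div}
\div_s\bT[\bz_{s_1},\ldots,\bz_{s_d},\,\cdot\,]
=\sum_{a:\,s_a=s}\ \sum_{j=1}^n
\bT[\bz_{s_1},\ldots,\bz_{s_{a-1}},\be_j,\bz_{s_{a+1}},\ldots,\bz_{s_d},\be_j].
\end{equation}
This justifies the convention at the start of Section \ref{sec:ideas}.

\section{Moment-method analysis of tensor trees}\label{app:moment}

\subsection{Expansion of the expectation}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
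Fix $\bi$ in \eqref{eq:val} and apply the moment-cumulant formula (Lemma
\ref{lem:cumulant}) to the edges not covered by $\mu$. This gives a sum over
partitions of those edges, with a factor $\kappa(\bW[\bi_e]:e\in E)$ for each
part $E$. The factor vanishes if $|E|=1$. It remains to check that for
$|E|=k\geq2$,
\[
\kappa(\bW[\bi_e]:e\in E)=\sum_{\text{blocks }B\text{ with edge set }E}
\ind\{\bi\text{ is constant on each end of }B\}\,\bK_B[\bi_B].
\]
Both sides vanish unless all edges of $E$ carry the same unordered pair
$\{i,j\}$, the left side by independence. If they do, the left side is
$\kappa_k(\bW[i,j])$. On the right, exactly one division into ends contributes
if $i\neq j$, and all $2^{k-1}$ contribute if $i=j$. By \eqref{eq:K}, each
contributes $2^{-(k-1)\ind\{i=j\}}\kappa_k(\bW[i,j])$, after adding the Wick
and residual weights when $k=2$. So the two sides agree.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
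Suppose that $\pi$ has $w$ Wick pairs and $r$ residual blocks. Call a cell
\emph{open} if it contains an end of a residual block, and \emph{closed}
otherwise. Let $c_1$ and $c_0$ be the numbers of open and closed cells.

For each cell $C$, multiply the tensors of its vertices and sum over the indices
of its Wick ends. This gives a tensor $\bH_C$ with one slot for each residual
end in $C$. If $C$ is closed, then $\bH_C$ is a connected network in which every
index fills two slots, so $\bH_C=O(n)$. If $C$ is open, then
$\|\bH_C\|_\Fro^2$ is the network formed by two copies of $C$ that share their
residual indices. It is even and connected, so $\|\bH_C\|_\Fro=O(\sqrt n)$.

Now $\val(F,\pi)$ is $n^{-w}$ times the sum of
$\prod_{B\text{ residual}}\bK_B\prod_C\bH_C$ over the indices of the residual
ends. Each of these indices occurs once in the first product and once in the
second. By Cauchy--Schwarz and \eqref{eq:small},
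\begin{equation}\label{eq:count}
|\val(F,\pi)|\leq n^{-w}\prod_{B\text{ residual}}\|\bK_B\|_\Fro
\prod_C\|\bH_C\|_\Fro=O\big(n^{c_0+c_1/2-w-r/2}\big).
\end{equation}
Since $Q$ is connected, $c_0+c_1\leq w+r+1$, with equality only if $Q$ is a
tree.

If $r=0$, then $c_1=0$. The exponent in \eqref{eq:count} is then at most $1$,
and at most $0$ unless $Q$ is a tree. If $r\geq1$, root a spanning tree of $Q$
at an open cell. The edge from each closed cell to its parent is a Wick pair, so
$c_0\leq w$. Adding the two inequalities gives $2c_0+c_1\leq2w+r+1$, so the
exponent is at most $1/2$.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Lemmas \ref{lem:expand} and \ref{lem:bound} give $\EE X=O(n)$. Fix an even
integer $k$, and let $F$ consist of $k$ disjoint copies of $\tau$. Below, $\pi$
ranges over the complete gluings of $F$ that contain all $k$ copies of $\mu$.
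Let $I(\pi)\subseteq[k]$ be the set of copies that share no block with another
copy. Values multiply over groups of trees that share no block. So for each
$S\subseteq[k]$, Lemma \ref{lem:expand} gives
\[
(\EE X)^{|S|}\,\EE X^{k-|S|}=\sum_{\pi:\,I(\pi)\supseteq S}\val(F,\pi).
\]
Multiplying by $(-1)^{|S|}$ and summing over $S$, we obtain
\[
\EE(X-\EE X)^k=\sum_{\pi:\,I(\pi)=\varnothing}\val(F,\pi).
\]
If $I(\pi)=\varnothing$, each component of the quotient is the image of at least
two copies of $\tau$, so there are at most $k/2$ components. Each contributes a
factor $O(n)$ by Lemma \ref{lem:bound}. Hence $\EE(X-\EE X)^k=O(n^{k/2})$.
\end{proof}

\section{State evolution for polynomial AMP}\label{app:SE}

\subsection{The Onsager correction as a sum over folds}

\begin{proof}[Proof of Lemma \ref{lem:fold}]
For a scalar or vector $\cT$-polynomial $g$, let $R(g)$ be the signed sum in the
lemma, taken over $\Tree(g)$. A \emph{branch of type $t$} is a tree in
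$\Tree(f_{t-1})$ with an extra top edge $e$ attached to its output slot. Let
$\by_t[i]$ be the same signed sum, taken over branches of type $t$ and their
sets of edge-disjoint folds, with index $i$ fixed on the upper slot of $e$. A
fold in a tree lies within one branch at the root, so by multilinearity
\begin{equation}\label{eq:R}
R(g)=g(\by).
\end{equation}
It suffices to show that $\by$ satisfies the recursion \eqref{eq:emp}.

The terms of $\by_t$ in which $e$ is uncovered sum to
$\bW R(f_{t-1})=\bW f_{t-1}(\by)$. Consider the other terms. Fix the monomial
$\bT[\bz_{s_1},\ldots,\bz_{s_d},\,\cdot\,]$ of $f_{t-1}$ below $e$, and suppose
that $e$ is folded with the edge $e'$ at its $a$th input slot. This fold
contributes a factor $-1/n$. It gives a common index $j$ to the $a$th input and
the output of $\bT$, and it passes the index $i$ to the output of the tree below
$e'$. The remaining folds are chosen freely in that tree and in the other $d-1$
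branches at $\bT$. By \eqref{eq:R}, these terms sum to
\[
-\frac1n\sum_{j=1}^n
\bT[\by_{s_1},\ldots,\by_{s_{a-1}},\be_j,\by_{s_{a+1}},\ldots,\by_{s_d},\be_j]
\cdot f_{s_a-1}(\by)[i].
\]
By \eqref{eq:div}, summing over $a$ and over the monomials gives
$-\sum_{s<t}n^{-1}\div_s f_{t-1}(\by)\,f_{s-1}(\by)[i]$. Thus $\by=\bx$.
\end{proof}

\subsection{Summing the principal gluings}

\begin{proof}[Proof of Lemma \ref{lem:principal}]
Denote the left side by $\Lambda(\Phi)$. By additivity, we may take
$\Phi=\bT[\bz_{s_1},\ldots,\bz_{s_d}]$. Let $\Psi_{rs}=f_{r-1}^\top f_{s-1}$,
written with one monomial for each pair of monomials of $f_{r-1}$ and $f_{s-1}$.
A member of $\Tree(\Psi_{rs})$ is then a pair of trees, from $\Tree(f_{r-1})$
and $\Tree(f_{s-1})$, whose roots are merged by contracting their outputs.

Let $\pi$ be a principal gluing of $\tau\in\Tree(\Phi)$, and root its quotient
$Q$ at the cell of the root of $\tau$. Two consecutive edges of a downward path
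in $\tau$ cannot form a block. Indeed, if their slots at the common vertex were
in one end, the block would be a fold. If they were in different ends, it would
be a loop of $Q$. So each downward path from the root maps to a walk in $Q$ that
never uses an edge twice in succession. As $Q$ is a tree, this walk moves away
from the root at every step. Thus \emph{the map $\tau\to Q$ preserves depth}.

It follows that the root is alone in its cell, and that its $d$ edges are paired
with each other, upper slot with upper slot. This defines a pairing $\rho$ of
$[d]$. For $\{a,b\}\in\rho$, the trees below the $a$th and $b$th edges map into
the subtree $Q_{ab}$ of $Q$ below their block. The subtrees $Q_{ab}$ are
disjoint, so every other block lies within one such pair of trees. Summing over
the index of the lower end of the block $\{a,b\}$ merges the roots of these two
trees. The result is a tree $\tau_{ab}\in\Tree(\Psi_{s_as_b})$ with a principal
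gluing $\pi_{ab}$, whose quotient is $Q_{ab}$.

Conversely, any pairing $\rho$ and any principally glued trees
$(\tau_{ab},\pi_{ab})$ assemble into a unique pair $(\tau,\pi)$. The new blocks
join sibling edges, so they are not folds. The new quotient is a root joined by
one edge to each tree $Q_{ab}$, so it is a tree. Hence $\pi$ is principal, and
the correspondence is a bijection. Each Wick pair at the root has weight $1/n$,
so
\begin{equation}\label{eq:recursion}
\Lambda(\Phi)=\sum_{i_1,\ldots,i_d=1}^n\bT[i_1,\ldots,i_d]\sum_\rho
\prod_{\{a,b\}\in\rho}\ind\{i_a=i_b\}\,\frac{\Lambda(\Psi_{s_as_b})}{n}.
\end{equation}

We now prove the lemma for all polynomials in $\bz_{1:t}$, by induction on $t$.
For $t=0$, the polynomial is constant and $\Lambda(\Phi)=\Phi$. For $t\geq1$,
each $\Psi_{s_as_b}$ involves only $\bz_{1:(t-1)}$. The induction hypothesis and
Definition \ref{def:SE} give
$n^{-1}\Lambda(\Psi_{s_as_b})=\bSigma_t[s_a,s_b]$. The factor for $\{a,b\}$ in
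\eqref{eq:recursion} is therefore $\EE\,\bZ_{s_a}[i_a]\bZ_{s_b}[i_b]$, and
\eqref{eq:recursion} is Wick's formula for $\EE\Phi(\bZ)$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
{\bf Empirical coefficients.} By Lemmas \ref{lem:fold} and \ref{lem:expand},
\[
\EE\Phi(\bx)=\sum_{\tau\in\Tree(\Phi)}\ \sum_{\pi\text{ complete}}
\val(\tau,\pi)\sum_{\mu\subseteq\{\text{folds in }\pi\}}(-1)^{|\mu|}.
\]
The inner sum is $1$ if $\pi$ has no fold, and $0$ otherwise. By Lemma
\ref{lem:bound}, a complete gluing without folds contributes $O(n)$ if it is
principal, and $O(\sqrt n)$ if it is not. Lemma \ref{lem:principal} then gives
$\EE\Phi(\bZ)=O(n)$ and $\EE\Phi(\bx)=\EE\Phi(\bZ)+O(\sqrt n)$. Applying Lemma
\ref{lem:conc} to each term in Lemma \ref{lem:fold}, we conclude that
\begin{equation}\label{eq:xSE}
\Phi(\bx)=\EE\Phi(\bZ)+O_*(\sqrt n).
\end{equation}
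These statements hold for every scalar $\cT$-polynomial. The choices $\Psi_{rs}$
and $\div_s f_{t-1}$ show that
\begin{equation}\label{eq:b}
\bSigma_T[r,s]=O(1),\qquad b_{ts}=O(1),\qquad
\hat b_{ts}-b_{ts}=O_*(n^{-1/2}).
\end{equation}

{\bf Deterministic coefficients.} For an arbitrary array $c=(c_{ts})$, let
$\bz^c$ be the iterates of \eqref{eq:AMP} with $c$ in place of $b$. Then
$\bz=\bz^b$ and $\bx=\bz^{\hat b}$. Expand $\Phi(\bz^c)$ by repeatedly
substituting
\[
\bz_t^c=\bW f_{t-1}(\bz^c)-\sum_{s<t}c_{ts}f_{s-1}(\bz^c)
\]
into input slots. The first term attaches a new tensor by an edge. Each other
term contracts a new tensor directly into the slot, which is allowed by Lemma
\ref{lem:contract}. Hence, identically in $c$,
\[
\Phi(\bz^c)=\sum_\tau M_\tau(c)\val(\tau,\varnothing)
\]
for a fixed finite list of trees $\tau$ and signed monomials $M_\tau$. We have
$\val(\tau,\varnothing)=O_*(n)$ by Lemma \ref{lem:conc}, and
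$M_\tau(\hat b)-M_\tau(b)=O_*(n^{-1/2})$ by \eqref{eq:b}. So
$\Phi(\bx)-\Phi(\bz)=O_*(\sqrt n)$, and \eqref{eq:xSE} yields \eqref{eq:rate}.

Finally, take $\Phi=\phi_1^\top\phi_2$. Markov's inequality for the fourth
moment gives $\PP[|\phi(\bz)-\EE\phi(\bZ)|>\delta]=O(n^{-2})$ for each
$\delta>0$. The Borel--Cantelli lemma gives \eqref{eq:SE}.
\end{proof}

\section{Polynomial approximation}\label{app:approx}

We compare the Lipschitz algorithm with a polynomial one. The difference of
their Onsager coefficients matters only after multiplication by a square root of
the covariance, so no covariance has to be inverted.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
For a vector or matrix with $n$ rows, write $|\bv|=n^{-1/2}\|\bv\|_\Fro$. For
arrays $X,Y$ of fixed size that depend on $n$ and $\epsilon$, write $X\approx Y$
if $\limsup_n\|X-Y\|_\Fro\leq\iota(\epsilon)$ a.s.\ for each small $\epsilon$,
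where $\iota(\epsilon)$ is deterministic and tends to $0$ with $\epsilon$.

By \eqref{eq:lip}, we have $|b_{ts}|\leq L$ and
$\EE|f_t(\bZ)|^2\leq2L^2(1+\Tr\bSigma_t)$. Hence $\|\bSigma_T\|_\op\leq C_0-1$
for some constant $C_0$. By Lemma \ref{lem:norm} and induction, $\|\bW\|_\op$,
$|\bu_t|$, and $|\bz_t|$ are bounded by a constant, a.s.\ for all large $n$.

Take the sets of Definition \ref{def:approx} for this $C_0$ and a small
$\epsilon$. We choose polynomials $p_t\in\cP_t$ successively. Tildes denote the
iterates, coefficients, and state evolution of the AMP algorithm with
non-linearities $p_0,p_1,\ldots$. The polynomials $p_0,\ldots,p_{t-1}$ determine
$\tilde\bSigma_t$, $\tilde\bu_{1:t}$, and $\tilde\bz_{1:t}$. We show by
induction that
\begin{equation}\label{eq:induct}
\tilde\bSigma_t\approx\bSigma_t,\qquad
|\bu_{1:t}-\tilde\bu_{1:t}|\approx0,\qquad
|\bz_{1:t}-\tilde\bz_{1:t}|\approx0.
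\end{equation}
This is vacuous for $t=0$. Suppose that it holds for some $t\leq T$. Then
$\|\tilde\bSigma_t\|_\op<C_0$ for small $\epsilon$ and large $n$. If $t<T$, we
let $p_t$ be the approximant of $f_t$ for the covariance $\tilde\bSigma_t$.

{\bf Approximating one function.} Let $\bG\in\RR^{n\times t}$ have i.i.d.\
$\cN(0,1)$ entries, and realize $\bZ_{1:t}=\bG\bSigma_t^{1/2}$ and
$\tilde\bZ_{1:t}=\bG\tilde\bSigma_t^{1/2}$. The square root is uniformly
continuous on bounded sets of positive semidefinite matrices. So
$\tilde\bSigma_t^{1/2}\approx\bSigma_t^{1/2}$ and
$\EE|\bZ_{1:t}-\tilde\bZ_{1:t}|^2\approx0$.

Let $r\leq t$ and $f\in\cF_r$, and let $p$ be the approximant of $f$ for
$\tilde\bSigma_r$. Property (1) of Definition \ref{def:approx} gives
$\EE|f(\tilde\bZ)-p(\tilde\bZ)|^2\approx0$. Theorem \ref{thm:poly}, applied to
$\{p_0,\ldots,p_{r-1},q_1,q_2\}$, verifies the hypothesis of property (2) for
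$\tilde\bz_{1:r}$, so $|f(\tilde\bz)-p(\tilde\bz)|\approx0$. (For $r=0$, this is
property (1).) Since $f$ is Lipschitz, we obtain
\begin{equation}\label{eq:close}
\EE|f(\bZ)-p(\tilde\bZ)|^2\approx0,\qquad|f(\bz)-p(\tilde\bz)|\approx0.
\end{equation}

{\bf Induction step.} Let $t<T$. Applying \eqref{eq:close} to $f_0,\ldots,f_t$
gives $|\bu_{t+1}-\tilde\bu_{t+1}|\approx0$ and, by Cauchy--Schwarz,
$\tilde\bSigma_{t+1}\approx\bSigma_{t+1}$. Set $\bb=(b_{t+1,s})_{s\leq t}$ and
$\tilde\bb=(\tilde b_{t+1,s})_{s\leq t}$. Then
\begin{equation}\label{eq:zdiff}
\bz_{t+1}-\tilde\bz_{t+1}=\bW(\bu_{t+1}-\tilde\bu_{t+1})
-(\bu_{1:t}-\tilde\bu_{1:t})\bb+\tilde\bu_{1:t}(\tilde\bb-\bb),
\end{equation}
and only the last term remains to be bounded. The columns of $\bZ$ in $S_t$ have
a joint density, so $f_t$ is a.s.\ differentiable at $\bZ$. Lemma
\ref{lem:stein} and the chain rule give
\[
\bSigma_t^{1/2}\bb=\frac1n\EE[\bG^\top f_t(\bZ)],\qquad
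\tilde\bSigma_t^{1/2}\tilde\bb=\frac1n\EE[\bG^\top p_t(\tilde\bZ)].
\]
By \eqref{eq:close}, Cauchy--Schwarz, and the bound on $\bb$, it follows that
$\tilde\bSigma_t^{1/2}\tilde\bb\approx\bSigma_t^{1/2}\bb
\approx\tilde\bSigma_t^{1/2}\bb$. For fixed $\epsilon$, Theorem \ref{thm:poly}
shows that $\tilde\bb$ is bounded in $n$ and that
$n^{-1}\tilde\bu_{1:t}^\top\tilde\bu_{1:t}-\tilde\bSigma_t\to0$ a.s. Therefore
\[
|\tilde\bu_{1:t}(\tilde\bb-\bb)|^2
\approx\|\tilde\bSigma_t^{1/2}(\tilde\bb-\bb)\|_2^2\approx0.
\]
With \eqref{eq:zdiff}, this proves \eqref{eq:induct} for $t+1$.

{\bf The test function.} Take $t=T$. Let $\tilde\phi_1,\tilde\phi_2$ be the
approximants of $\phi_1,\phi_2$ for $\tilde\bSigma_T$, and set
$\tilde\phi=n^{-1}\tilde\phi_1^\top\tilde\phi_2$. Then
\[
\phi(\bz)\approx\tilde\phi(\tilde\bz)\approx\EE\tilde\phi(\tilde\bZ)
\approx\EE\phi(\bZ).
\]
The middle relation is Theorem \ref{thm:poly}. The outer ones follow from
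\eqref{eq:close} and Cauchy--Schwarz. The first and last quantities do not
depend on $\epsilon$, so letting $\epsilon\to0$ along a sequence proves
\eqref{eq:SE}.
\end{proof}

\section{Auxiliary proofs}

\subsection{Extension to asymmetric AMP}\label{app:rect}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $N=m+n$ and $\lambda=\sqrt{N/m}$. Let $\bA,\bB$ be symmetric matrices of
sizes $m,n$, with i.i.d.\ $\cN(0,1/m)$ entries on and above the diagonal,
independent of each other and of $\bW$. Then
\[
\bW^\sym=\frac1\lambda\begin{pmatrix}\bA&\bW\\ \bW^\top&\bB\end{pmatrix}
\]
satisfies Assumption \ref{ass:W} in dimension $N\asymp n$. Split each
$\bw\in\RR^N$ as $(\bw',\bw'')\in\RR^m\times\RR^n$. Lift functions
$f:\RR^{m\times t}\to\RR^m$ and $g:\RR^{n\times t}\to\RR^n$ by
\[
f^\uparrow(\bw_{1:(2t-1)})=\lambda\big(f(\bw_1',\bw_3',\ldots,\bw_{2t-1}'),\,0\big),
\qquad
g^\downarrow(\bw_{1:2t})=\lambda\big(0,\,g(\bw_2'',\bw_4'',\ldots,\bw_{2t}'')\big).
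\]
Run \eqref{eq:AMP} with the matrix $\bW^\sym$ and the non-linearities
$g_0^\downarrow,f_1^\uparrow,g_1^\downarrow,\ldots,f_T^\uparrow$. By induction
in Definition \ref{def:SE}, the state evolution covariance restricts to
$\bOmega_T$ on odd times and to $\bSigma_T$ on even times. The Onsager
coefficients are $b^\sym_{2t-1,2s}=b_{ts}/\lambda$ and
$b^\sym_{2t,2s-1}=a_{ts}/\lambda$, with all others zero. Comparing with
\eqref{eq:rect}, the iterates satisfy $\bw_{2t-1}'=\bz_t$ and
$\bw_{2t}''=\by_t$. The test functions
$N^{-1}(\phi_1^\uparrow)^\top\phi_2^\uparrow$ and
$N^{-1}(\psi_1^\downarrow)^\top\psi_2^\downarrow$ equal $\phi$ and $\psi$.

It remains to check that the hypotheses pass to the lifts. Lifted polynomials
are represented by the original tensors, padded with zeros and multiplied by
$\lambda$. A connected network using tensors from both sides is zero, since some
index is shared by two tensors supported on disjoint sets of coordinates. An
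even connected network using one side only is $O(N)$. So BCP-representability
is preserved.

In case (b), lift the sets $\cP$ and $\cQ_t$ in the same way. For each number of
arguments, all lifted functions come from one side and read the same submatrix
of their input. For a Gaussian input, the row covariance of that submatrix is a
principal submatrix of the original covariance, so its norm is no larger.
Lifting changes normalized inner products by a factor of $1$ or $n/m$. Both
properties in Definition \ref{def:approx} are therefore inherited, with
$\epsilon$ multiplied by a constant. The Lipschitz and invertibility conditions
are also inherited. Now apply Theorem \ref{thm:poly} or \ref{thm:lip}, with
$2T-1$ iterations for $\phi$ and $2T$ iterations for $\psi$.
\end{proof}

\subsection{Auxiliary lemmas}\label{app:aux}

\begin{lemma}[Moment-cumulant formula; {\cite[Chapter 3]{PT}}]\label{lem:cumulant}
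If $X_1,\ldots,X_d$ have finite moments of all orders, then
\[
\EE[X_1\cdots X_d]=\sum_{\text{partitions }\rho\text{ of }[d]}\
\prod_{E\in\rho}\kappa(X_a:a\in E).
\]
A joint cumulant $\kappa$ vanishes if its arguments can be divided into two
non-empty independent families. For centered jointly Gaussian variables, only
pairings contribute, and $\kappa(X_a,X_b)=\EE X_aX_b$ (Wick's formula).
\end{lemma}

\begin{lemma}[Gaussian integration by parts; \cite{Stein}]\label{lem:stein}
If $\bG\sim\cN(0,\Id_d)$ and $h:\RR^d\to\RR$ is Lipschitz or polynomial, then
$\EE[\bG[i]\,h(\bG)]=\EE[\partial_ih(\bG)]$ for each $i$.
\end{lemma}

\begin{lemma}[Norm of a Wigner matrix]\label{lem:norm}
Under Assumption \ref{ass:W}, almost surely $\|\bW\|_\op\leq3$ for all large
$n$.
\end{lemma}

\begin{proof}
Eigenvalue rigidity, stated under this assumption in \cite[Section 2]{BGK},
gives $\PP[\|\bW\|_\op>3]\leq n^{-D}$ for each fixed $D$ and all large $n$. Apply
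the Borel--Cantelli lemma.
\end{proof}

\end{document}
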